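\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\h}{\mathsf h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Dunkl kernel asymptotics and unitarity\\ for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hermitian module in category $\OO$ of a rational Cherednik algebra has a reproducing kernel, which generalizes the Dunkl kernel. We determine its behavior at infinity along every stratum of the reflection arrangement, by asymptotic integration of a first order system. It follows that the Knizhnik--Zamolodchikov functor preserves unitarity and signatures for every finite complex reflection group, as was known for Coxeter groups. We also prove that all parabolic restriction functors preserve unitarity and Jantzen filtrations, and we determine the asymptotic signature of modules with arbitrary support.
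\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 20C08; Secondary: 33C52, 34E10.

\section{Introduction and results}

The Dunkl operators of a finite complex reflection group \cite{DO}, together with the polynomials and the group itself, generate a rational Cherednik algebra. For real parameters its simple lowest weight modules carry invariant Hermitian forms, and the study of their unitarity was begun by Etingof and Stoica \cite{ES}. The Knizhnik--Zamolodchikov functor $\KZ$ of \cite{GGOR} takes these modules to representations of the braid group that factor through a Hecke algebra. It is natural to ask whether $\KZ$ respects unitarity and, more generally, signatures. The difficulty is that the form is defined algebraically at the origin, whereas $\KZ$ is defined by monodromy away from the reflecting hyperplanes. The symmetric group was studied by Stoica \cite{St} and Venkateswaran \cite{Ve}. Shelley-Abrahamson \cite{SA} answered the question for finite Coxeter groups and left the case of complex reflection groups open. We settle that case here, and we treat all parabolic restriction functors at the same time.

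Let $V=\C^N$, with inner product $\ip{\cdot}{\cdot}$ linear in the first variable. Let $W\subset U(V)$ be a finite reflection group, normalized by $V^W=\{0\}$. The letter $s$ always denotes a reflection in $W$, and $\alpha_s$ is a linear form vanishing on its fixed hyperplane. We fix a conjugation invariant function $s\mapsto c_s$ which is \emph{real} in the sense that $c_{s^{-1}}=\overline{c_s}$. The Cherednik algebra $\HH$ is generated by $\C[V]\rtimes W$ and commuting elements $T_\xi$, linear in $\xi\in V$, subject to $gT_\xi g^{-1}=T_{g\xi}$ and
\[
[T_\xi,f]=\partial_\xi f-\sum_s c_s\,\alpha_s(\xi)\,\frac{f-f\circ s^{-1}}{\alpha_s}\,s
\qquad(f\in\C[V]).
\]
Put $x_\xi=\ip{\cdot}{\xi}$. The rules $T_\xi^*=x_\xi$ and $g^*=g^{-1}$ define an antilinear anti-involution of $\HH$. With $x_i,T_i$ referring to an orthonormal basis, the Euler element
\[
\h=\sum_i x_iT_i-C,\qquad C=\sum_s c_s\,s,
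\]
commutes with $W$ and satisfies $\h^*=\h$, $[\h,x_\xi]=x_\xi$ and $[\h,T_\xi]=-T_\xi$.

Category $\OO$ consists of the finitely generated $\HH$-modules on which the $T_\xi$ are locally nilpotent. We use the following facts from \cite{GGOR,ES}. Each $M\in\OO$ has finite length and is finitely generated over $\C[V]$. It is the direct sum of the finite-dimensional generalized eigenspaces $M_\lambda$ of $\h$, and the \emph{weights} $\lambda$ are real. An irreducible representation $\tau$ of $W$, on which $C$ acts by a scalar $C_\tau$, gives a standard module $\Delta(\tau)=\C[V]\otimes\tau$, with $\h=n-C_\tau$ in degree $n$. The simple objects are the simple quotients $L(\tau)$ of the $\Delta(\tau)$.

A sesquilinear pairing between modules $M$ and $M'$ is \emph{invariant} if $(Xv,v')=(v,X^*v')$ for all $X\in\HH$. If it is also non-degenerate, we say that $M$ and $M'$ are \emph{in duality}. Each $M$ is in duality with its graded antidual $M^\vee\in\OO$. Each $L(\tau)$ has a non-degenerate invariant Hermitian form, so $M$ and $M^\vee$ have the same composition factors. A module is \emph{unitary} if it has a positive definite invariant form.

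We next recall the restriction functors of Bezrukavnikov and Etingof \cite{BE}, in dual form. Let $z\in V$ have stabilizer $W'$, and put $I=V^{W'}$. The \emph{stratum} of $z$ is the set $I^\circ$ of points with stabilizer $W'$. For a linear functional $\ell$ on $M$ we write $(\ell X)(v)=\ell(Xv)$. We call $\ell$ \emph{supported at $z$} if it is annihilated by a power of the maximal ideal of $z$. The space of these functionals is stable under
\begin{equation}\label{Tprime}
T'_\xi=T_\xi-\sum_{s\notin W'}c_s\,\alpha_s(\xi)\,\alpha_s^{-1}s ,
\end{equation}
and the $T'_\xi$, $\C[V]$ and $W'$ satisfy the relations of the Cherednik algebra of $(W',V)$. Hence
\[
D_z(M)=\{\ell\text{ supported at }z:\ \ell x_\xi=\ip{z}{\xi}\,\ell\ \text{ for all }\xi\in I\}
\]
is a right module over the Cherednik algebra $\HH'$ of $(W',I^\perp)$. By \cite{BE} it is the graded dual of a module $\Res_zM$ in category $\OO$ of $\HH'$, and the functor $\Res_z$ is exact.

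Let $D^j_z(M)$ be the part of $D_z(M)$ annihilated by the $j$-th power of the ideal of $I$. As $z$ varies in $I^\circ$, these spaces form a flat vector bundle of finite rank, whose flat sections are defined by
\[
\partial_\xi\,\ell(z)=\ell(z)\,T'_\xi\qquad(\xi\in I).
\]
By a flat section of $D(M)$ we mean one of some $D^j(M)$. Parallel transport commutes with $\HH'$ and is $W$-equivariant. For $W'=1$, the monodromy representation on $\Res_zM$ is $\KZ(M)$. In \cite{BE,GGOR} the last factor in \eqref{Tprime} is $s-1$ rather than $s$. This twists the monodromy by a unitary character, which affects none of our conclusions.

Now let $M$ and $M'$ be in duality. A functional $\ell'$ on $M'$ determines a formal sum $u_{\ell'}\in\prod_\lambda M_\lambda$ by $(u_{\ell'},v')=\overline{\ell'(v')}$. For functionals $\ell$ on $M$ and $\ell'$ on $M'$, each supported at finitely many points, we define the \emph{kernel}
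\begin{equation}\label{kernel}
E(\ell,\ell')=\sum_\lambda E_\lambda(\ell,\ell'),\qquad
E_\lambda(\ell,\ell')=\ell\bigl((u_{\ell'})_\lambda\bigr).
\end{equation}
The series converges by Lemma \ref{L:conv} below. For the polynomial representation and evaluations at two points, $E$ is the Dunkl kernel. Our results rest on its behavior at infinity.

\begin{theorem}\label{T:asym}
Let $M,M'\in\OO$ be in duality. Let $U$ be an open ball in a stratum $I^\circ\neq\{0\}$, so small that $|z-w|<|z-gw|$ for all $z,w\in U$ and $g\notin W'$. Let $\ell,\ell'$ be flat sections of $D(M),D(M')$ on the cone $\mathbb R_{>0}U$. Then, locally uniformly for $z,w\in U$,
\[
\lim_{R\to\infty}e^{-R^2\ip{z}{w}}\,E\bigl(\ell(Rz),\ell'(Rw)g\bigr)=
\begin{cases}S(\ell,\ell')&\text{if }g=1,\\ 0&\text{if }g\notin W',\end{cases}
\]
where $S(\ell,\ell')$ does not depend on $z$ and $w$. The pairing $S$ is non-degenerate, and $S(\ell X,\ell')=S(\ell,\ell'X^*)$ for all $X\in\HH'$.
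\end{theorem}

The method is that of R\"osler and de Jeu \cite{RJ}, who built on an idea in \cite{dJ}. One collects the $W$-translates of the kernel into a vector and turns the eigenvalue equations into a first order system. A weight removes the diagonal part of order $1/r$, and what remains is integrated asymptotically. They treat the polynomial representation of a Coxeter group with non-negative multiplicity $k=-c$. In that case our flat section is the point evaluation multiplied by their factor $\sqrt{w_k}$.

Theorem \ref{T:asym} allows us to restrict forms.

\begin{theorem}\label{T:res}
Let $z\in V$. Every invariant pairing $b$ between $M_1,M_2\in\OO$ induces an invariant pairing $b_z$ between $\Res_zM_1$ and $\Res_zM_2$, with the following properties.
\begin{enumerate}
\item[\rm(1)] The map $b\mapsto b_z$ commutes with pull-back along morphisms and with conjugate transposition. In particular, it preserves Hermitian forms.
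\item[\rm(2)] The pairings $b_z$ are preserved by parallel transport and by $W$.
\item[\rm(3)] The radicals of $b_z$ are the restrictions of the radicals of $b$.
\item[\rm(4)] If $b$ is a positive definite form, so is $b_z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:unitary}
Let $W$ be any finite complex reflection group, and let $M\in\OO$ be unitary. Then $\KZ(M)$ is a unitary, possibly zero, representation of the braid group. Every parabolic restriction of $M$ is a direct sum of unitary simple modules.
\end{corollary}

For indefinite forms there is a quantitative statement. Given a non-degenerate invariant Hermitian form $\beta$ on $M$, let $p(n)$ and $q(n)$ be its numbers of positive and negative squares on $M_{\le n}=\bigoplus_{\lambda\le n}M_\lambda$.

\begin{theorem}\label{T:sign}
Suppose that the support of $M$ in $V$ has dimension $d$. For each stratum $I^\circ$ of dimension $d$, let $(p_I,q_I)$ be the signature of $\beta_z$ on the finite-dimensional space $\Res_zM$, $z\in I^\circ$. Then, as $n\to\infty$,
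\[
p(n)=\frac{n^d}{d!}\sum_Ip_I+o(n^d),\qquad q(n)=\frac{n^d}{d!}\sum_Iq_I+o(n^d).
\]
\end{theorem}

The case $d=N$ extends the comparison theorem of \cite{SA} to all complex reflection groups.

\begin{corollary}\label{C:sign}
If $L(\tau)$ has full support, then $\KZ(L(\tau))$ has a non-degenerate braid group invariant Hermitian form whose signature $(p,q)$ satisfies
\[
\lim_{n\to\infty}\frac{p(n)-q(n)}{p(n)+q(n)}=\frac{p-q}{p+q}.
\]
The limit equals $\pm1$ if and only if $\KZ(L(\tau))$ is unitary.
\end{corollary}

The last assertion holds because $\KZ(L(\tau))$ is irreducible \cite{GGOR}, so that its invariant Hermitian form is unique up to a real factor.

Finally, deform the parameter to $c+t\dot c$, with $\dot c$ real and $\bar t=t$. The standard module deforms to a module $\Delta_t$ over $\C[[t]]$, with its invariant form $\beta_t$ normalized on $\tau$. The $m$-th term $J^m$ of the \emph{Jantzen filtration} is the image in $\Delta(\tau)$ of $\{v:\beta_t(v,\cdot)\equiv0\bmod t^m\}$. We write $\Res_z\Delta_t$ for the inverse limit of the modules $\Res_z(\Delta_t/t^m)$, taken weight by weight.

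\begin{theorem}\label{T:Jantzen}
The module $\Res_z\Delta_t$ has an invariant $\C[[t]]$-valued Hermitian form, preserved by parallel transport and by $W$, whose Jantzen filtration is $(\Res_zJ^m)_m$. This applies in particular to the functor $\KZ$.
\end{theorem}

Section 2 illustrates these results for cyclic groups. Section 3 contains the analysis of the differential equations, and the theorems are proved in Section 4.

\begin{remark}
The closest earlier work is \cite{SA}. It represents the Gaussian inner product by a distribution on the real points of $V$, and so needs a real structure. We work with the inverse of the form, which has a convergent kernel for every $W$. To our knowledge, the preservation of unitarity by general restriction functors, Theorem \ref{T:sign} for $d<N$, and Theorem \ref{T:Jantzen} had not been established for general Coxeter groups either. An abstract isomorphism $\Res_z(M^\vee)\cong(\Res_zM)^\vee$ is known from \cite{BE} together with \cite{Sh,Lo}. The point here is to have one that is Hermitian, flat and positive. The vectors $u_{\ell'}$ are the Whittaker vectors used in \cite{BE}, and the scalar kernel for complex groups is studied in \cite{DO,GJ}.
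\end{remark}

\section{Example: Cyclic groups}

Let $W$ be cyclic of order $m$, acting on $V=\C$, and let $M=\C[z]$. Then $Tz^n=(n+\kappa_n)z^{n-1}$, where
\[
\kappa_n=-\sum_sc_s\bigl(1-\det(s)^{-n}\bigr).
\]
This sequence is real and $m$-periodic, with mean $-\gamma$, where $\gamma=\sum_sc_s$. Assume that $n+\kappa_n\ne0$ for all $n\geq1$. The monomials are orthogonal, with $\beta(z^n,z^n)=[n]!:=\prod_{j=1}^n(j+\kappa_j)$. For the point evaluations $\mathrm{ev}_z$ we therefore have
\[
E(\mathrm{ev}_z,\mathrm{ev}_w)=\sum_{n\ge0}\frac{(z\bar w)^n}{[n]!}.
\]
Grouping the factors of $[n]!$ by residue classes gives
\[
\frac{n!}{[n]!}\sim\sigma\, n^\gamma,\qquad
\sigma=m^{-\gamma}\prod_{j=1}^{m-1}\frac{\Gamma\bigl((j+\kappa_j)/m\bigr)}{\Gamma(j/m)}.
\]
The section $\ell(z)=z^{-\gamma}\mathrm{ev}_z$ is flat, and we find $S(\ell,\ell)=\sigma\neq0$. The sign of $\sigma$ is the eventual sign of $[n]!$, in agreement with Theorem \ref{T:sign}. For $m=2$ and $c=-k$ we get $\sigma=2^k\Gamma(k+1/2)/\Gamma(1/2)$, the modulus of the rank-one constants in \cite{RJ}.

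The converse of Corollary \ref{C:unitary} already fails here. The one-dimensional representation $\KZ(M)$ is always unitary, while $[n]!$ may change sign finitely often.

\section{Asymptotics of $E$ along a stratum}

For the sake of Theorem \ref{T:Jantzen}, we now allow $c_s\in\C[t]/(t^m)$, where $t$ is central and $t^*=t$. Functionals and pairings remain complex-valued. The facts recalled in Section 1 persist. Indeed, the relations among the operators \eqref{Tprime} are polynomial identities in $c$. The functor $D_z$ is exact by the Artin--Rees lemma and Kashiwara's lemma for the Weyl algebra of $I$. The finiteness properties then follow by filtering modules by powers of $t$.

Let $M,M'$ be in duality. The letter $K$ denotes constants that may change from line to line. We write $\h'$ for the Euler element of $\HH'$, which acts locally finitely on flat sections. We write $\mathsf n$ for the nilpotent part of $\h$ on a module; it is a module endomorphism.

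\begin{lemma}\label{L:conv}
The series \eqref{kernel} converges absolutely, and
\begin{equation}\label{adj}
E(\ell X,\ell')=E(\ell,\ell'X^*)\qquad(X\in\HH).
\end{equation}
If $\ell,\ell'$ are flat sections on two possibly different strata and $\varepsilon>0$, then, locally uniformly in $(z,w)$,
\begin{equation}\label{coeff}
|E_\lambda(\ell(z),\ell'(w))|\le K\,\frac{(|z||w|+\varepsilon)^\lambda}{\Gamma(\lambda+1)}\qquad(\lambda\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Invariance of the pairing gives $u_{\ell'X}=X^*u_{\ell'}$. Since $\h+C=\sum x_iT_i$, it follows that
\[
E_\lambda\bigl(\ell(\lambda+\mathsf n+C),\ell'\bigr)=\sum_iE_{\lambda-1}(\ell x_i,\ell'x_i).
\]
Let $\ell$ and $\ell'$ range over finite-dimensional spaces of functionals supported on $Wz$ and $Ww$, stable under $\C[V]$, $W$, $t$ and $\mathsf n$. Any given functionals supported at $z$ and $w$ lie in such spaces. The recursion then reads $(\lambda+Q)E_\lambda=\Lambda E_{\lambda-1}$, with matrices $Q,\Lambda$ independent of $\lambda$. The eigenvalues of $\Lambda$ are of the form $\ip{z}{gw}$. So there is a norm in which $\|\Lambda\|<|z||w|+\varepsilon/2$, and then
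\[
\|E_\lambda\|\le\lambda^{-1}(|z||w|+\varepsilon)\,\|E_{\lambda-1}\|\qquad\text{for large }\lambda.
\]
The weights are bounded below and lie in finitely many classes modulo $\mathbb Z$. This proves convergence, and \eqref{adj} follows termwise. For flat sections we use the spaces $\bigoplus_{a\in Wz}D^j_a(M)$ and $\bigoplus_{a\in Ww}D^j_a(M')$. In flat frames, $Q$, $\Lambda$ and each $E_\lambda$ are continuous in $(z,w)$, so the bound is locally uniform.
\end{proof}

\begin{lemma}\label{L:ode}
Let $\ell$ be a flat section on a cone in $I^\circ$. For $\xi\in I$ and any $\ell'$ of finite support,
\begin{equation}\label{ode}
\partial_\xi E(\ell(z),\ell')=E(\ell(z),\ell'x_\xi)-\sum_{s\notin W'}\alpha_s(\xi)\,E\bigl(\ell(z)c_s\alpha_s^{-1},\ell's^{-1}\bigr).
\end{equation}
For $\rho>0$ we have
\begin{equation}\label{dil}
\ell(z)\,\rho^{\h}=(\ell\rho^{\h'})(\rho z).
\end{equation}
If $\ell'$ is also a flat section on a cone in some stratum, and $g\in W$, then
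\begin{equation}\label{scale}
E\bigl(\ell(z),\ell'(\rho w)g\bigr)=E\bigl((\ell\rho^{\h'})(\rho z),\,(\ell'\rho^{-\h'})(w)\,g\bigr),
\end{equation}
where each $\h'$ belongs to the stratum of the section on which it acts.
\end{lemma}

\begin{proof}
By \eqref{coeff} we may differentiate termwise, and \eqref{ode} follows from \eqref{Tprime} and \eqref{adj}. Formula \eqref{Tprime} also gives $\ell(z)\h=\ell(z)T'_z+\ell(z)\h'$. Hence both sides of \eqref{dil} solve $\rho\,\partial_\rho\mu=\mu\h$ on each weight space of $M$, and they agree at $\rho=1$. Finally, $\rho^{\h}$ commutes with $g$ and can be moved termwise from one argument of $E$ to the other. Thus \eqref{dil} implies \eqref{scale}.
\end{proof}

In \cite{RJ} the off-diagonal terms of the system are controlled by oscillation. Here they are controlled by a spectral gap. We use the following statement of Levinson type (cf.\ \cite{Ea}), and prove it in order to keep track of uniformity.

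\begin{proposition}\label{P:Lev}
Let $y=(y_0,y_1)$ solve a finite-dimensional system
\[
y_0'=B_{01}y_1,\qquad y_1'=Ay_1+B_{10}y_0+B_{11}y_1\qquad(r\ge1).
\]
Assume that $A$ is constant, with $\|e^{rA}\|\le Ke^{-2\delta r}$ for all $r\ge0$ and some $\delta>0$. Assume also that the $B_{ij}$ are continuous, with $\|B_{ij}(r)\|\le K/r$. Then $y(r)=(y_\infty,0)+O(1/r)$ for some vector $y_\infty$. If $y_\infty=0$, then $y(r)=O(e^{-\delta r})$. The implied constants depend only on $K$, $\delta$ and a bound for $|y(1)|$.
\end{proposition}

\begin{proof}
Put $a=|y_0|$ and $b=\sup_{\rho\ge0}e^{2\delta\rho}|e^{\rho A}y_1|$, so that $|y_1|\le b\le K|y_1|$. These functions are locally Lipschitz. With $L$ depending only on $K$, we have almost everywhere
\[
|a'|\le\frac{Lb}{r},\qquad b'\le-2\delta b+\frac{L(a+b)}{r}.
\]
Set $\phi_\pm=a\pm Lb/(\delta r)$. For $r\ge\max(1,2L/\delta)$, these inequalities give
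\[
\phi_+'\le\frac{L^2}{\delta r^2}\,\phi_+,\qquad \phi_-'\ge-\frac{L^2}{\delta r^2}\,\phi_-.
\]
The remaining bounded range of $r$ is covered by Gronwall's inequality. By the estimate for $\phi_+$, the function $a$ is bounded. Hence $b'\le-\delta b+O(1/r)$, and so $b=O(1/r)$. Then $y_0'=O(r^{-2})$, which proves the first assertion.

By the estimate for $\phi_-$, the function $e^{-L^2/(\delta r)}\phi_-$ is non-decreasing. Its limit is $|y_\infty|$. If this is zero, then $\phi_-\le0$, so $a\le b/2$ and $b'\le-\delta b$. This proves the second assertion.
\end{proof}

\begin{proposition}\label{P:ray}
Let $\ell,\ell'$ be flat sections on cones in non-zero strata, and let $r\ge1$.
\begin{enumerate}
\item[\rm(1)] For each $\varepsilon>0$, locally uniformly in $(z,w)$,
\[
|E(\ell(rz),\ell'(w))|\le K\exp\bigl(r\max_g\re\ip{z}{gw}+r\varepsilon\bigr).
\]
\item[\rm(2)] In the setting of Theorem \ref{T:asym}, locally uniformly for $z,w\in U$,
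\[
e^{-r\ip{z}{w}}E\bigl(\ell(rz),\ell'(w)g\bigr)=
\begin{cases}S_w(\ell,\ell')+O(1/r)&\text{if }g=1,\\ O(1/r)&\text{if }g\notin W'.\end{cases}
\]
Here $S_w$ is independent of $z$, and $S_w(\ell X,\ell')=S_w(\ell,\ell'X^*)$ for $X\in\HH'$.
\item[\rm(3)] Suppose in {\rm(2)} that $S_w(\cdot,\ell')=0$ and that $\ell'(w)$ is annihilated by the maximal ideal of $w$. Then $e^{-r\ip{z}{w}}E(\ell(rz),\ell'(w))$ decays exponentially for every $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large $j$. Let $Y(r)$ be the sesquilinear form $(\ell,\mu)\mapsto E(\ell(rz),\mu)$, where $\ell$ is a flat section of $D^j(M)$ and $\mu\in\bigoplus_{a\in Ww}D^j_a(M')$. At the point $rz$, the function $\alpha_s$ acts on flat sections as $r\alpha_s(z)$ plus a constant nilpotent operator. Hence $\alpha_s^{-1}=O(1/r)$ for $s\notin W'$, and \eqref{ode} with $\xi=z$ takes the form
\[
Y'=(A_0+B(r))\,Y,\qquad B(r)=O(1/r).
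\]
The matrix $A_0$ is block diagonal with respect to $a\in Ww$, and its only eigenvalue on block $a$ is $\ip{z}{a}$. In flat frames all data are continuous in $(z,w)$. Gronwall's inequality, in a norm adapted to $A_0$, gives (1).

In the setting of (2), both $z$ and $w$ lie in $I^\circ$. So $A_0$ is the scalar $\ip{z}{w}$ on block $w$, and by the choice of $U$ its other eigenvalues have smaller real part. The $(w,w)$ block of $B$ vanishes, because $sw\ne w$ for $s\notin W'$. Proposition \ref{P:Lev} thus applies to $y=e^{-r\ip{z}{w}}Y$, with $y_0$ the block $w$. This gives the two estimates, with a limit that might still depend on $z$.

Now differentiate $e^{-r\ip{z}{w}}E(\ell(rz),\ell'(w))$ with respect to $z\in U$. The first term of \eqref{ode} cancels against the derivative of the exponential. Each remaining term has a factor $r$ from the chain rule, a factor $O(1/r)$ from $\alpha_s^{-1}$, and a component of $y_1=O(1/r)$. The derivative is therefore $O(1/r)$, and the limit does not depend on $z$.

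Invariance under $W'$ and $t$ follows from \eqref{adj}. For $\eta\in I^\perp$, formulas \eqref{Tprime} and \eqref{adj} show that the differences
\[
E(\ell T'_\eta,\ell')-E(\ell,\ell'x_\eta),\qquad E(\ell,\ell'T'_\eta)-E(\ell x_\eta,\ell'),
\]
taken at $(rz,w)$ and multiplied by $e^{-r\ip{z}{w}}$, are combinations of components of $y_1$ with bounded coefficients. They tend to zero, which completes (2).

For (3), restrict $\mu$ to the span of the functionals $\ell'(w)g$, $g\in W$. This span is stable under $\C[V]$ and $W$, so the restricted form solves a system of the same kind. Its limit vector has the entries $S_w(\ell,\ell'g)=S_w(\ell g^{-1},\ell')=0$, with $g\in W'$. The second assertion of Proposition \ref{P:Lev} applies.
\end{proof}

In contrast with the oscillatory situation of \cite{RJ}, a non-zero solution of our system can have limit zero. The next result will exclude this for solutions that come from entire functions.

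\begin{proposition}\label{P:type}
Let $t$ act as zero and let $w\ne0$. Suppose that $u=\sum_nu_n\ne0$, with $u_n\in\Delta(\tau)$ homogeneous of degree $n$, satisfies $T_\xi u=\ip{\xi}{w}u$ for all $\xi\in V$. Then $u$ is an entire function $V\to\tau$. It satisfies no bound $|u(z)|\le Ke^{\sigma|z|}$ with $0<\sigma<|w|$.
\end{proposition}

\begin{proof}
Give $\tau$ a $W$-invariant norm. The recursion $(n-C_\tau+C)u_n=x_wu_{n-1}$, estimated in the supremum norm on the unit ball, shows that $u$ is entire.

For the second assertion we use the classical Fock norm, in which the monomials $z^\nu$ are orthogonal with $\|z^\nu\|^2=\nu!$. Let $\xi=w/|w|$. In degree $n$ the operator $\partial_\xi$ has norm at most $\sqrt n$. Each operator $f\mapsto(f-f\circ s^{-1})/\alpha_s$ is bounded: in orthonormal coordinates with $z_1$ proportional to $\alpha_s$, it takes $z_1^j$ to a bounded multiple of $z_1^{j-1}$. Therefore
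\[
|w|\,\|u_{n-1}\|=\|T_\xi u_n\|\le(\sqrt n+K)\,\|u_n\|,
\]
and so $\liminf_n(\sqrt{n!}\,\|u_n\|)^{1/n}\ge|w|$. On the other hand,
\[
\|u_n\|^2\le\frac{(n+N-1)!}{(N-1)!}\,\sup_{|z|=1}|u_n(z)|^2 .
\]
If $|u(z)|\le Ke^{\sigma|z|}$, then Cauchy's estimate gives $|u_n|\le K(e\sigma/n)^n$ on the unit sphere. Hence $\limsup_n(\sqrt{n!}\,\|u_n\|)^{1/n}\le\sigma$, and $\sigma\ge|w|$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:asym}]
\emph{Step 1: The limit.} We may assume that $\ell,\ell'$ lie in generalized eigenspaces of $\h'$, with eigenvalues $\lambda,\lambda'$. Suppose first that $\lambda\le\lambda'$. By invariance, $S_w(\ell\rho^{\h'},\ell'\rho^{-\h'})=S_w(\ell,\ell')$. Hence \eqref{scale} and Proposition \ref{P:ray}(2) give, for $r,\rho\ge1$,
\begin{equation}\label{two}
e^{-r\rho\ip{z}{w}}E\bigl(\ell(rz),\ell'(\rho w)\bigr)=S_w(\ell,\ell')+O\Bigl(\frac{(1+\log\rho)^K}{r\rho}\Bigr).
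\end{equation}
If a factor $g\notin W'$ is inserted in the second argument, only the error term remains.

Exchanging $M$ and $M'$ replaces $E$ by its conjugate transpose. Let $\widetilde S_z$ be the pairing of Proposition \ref{P:ray}(2) for the exchanged pair. Taking $r=1$ and $\rho\to\infty$ in \eqref{two} gives
\begin{equation}\label{sym}
S_w(\ell,\ell')=\overline{\widetilde S_z(\ell',\ell)}.
\end{equation}
The same argument for the exchanged pair proves \eqref{sym} when $\lambda\ge\lambda'$. The right side does not depend on $w$, so $S=S_w$ is independent of both points. The asserted limits now follow from \eqref{two} with $r=\rho=R$. When $\lambda>\lambda'$, we apply it to the exchanged pair and use $E(\ell,\ell'g)=E(\ell g^{-1},\ell')$.

\emph{Step 2: Reduction of non-degeneracy to standard modules.} Fix $w\in U$; we may take $M'=M^\vee$. By invariance, $S$ pairs only equal weights of $\h'$. It therefore defines an antilinear, weight preserving map
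\[
\theta_M:D_w(M^\vee)\to\Res_wM,\qquad \ell(\theta_M\ell')=S(\ell,\ell'),
\]
and we must show that $\theta_M$ is bijective. For a morphism $\varphi$ with adjoint $\varphi^\vee$, the definition \eqref{kernel} gives
\begin{equation}\label{nat}
E(\ell\circ\varphi,\ell')=E(\ell,\ell'\circ\varphi^\vee).
\end{equation}
Thus $\theta$ is a natural transformation between exact functors. If it is bijective for two terms of a short exact sequence, it is so for the third.

Suppose that $\theta$ is bijective for all $\Delta(\tau)$, with $t$ acting as zero. The composition factors of the kernel of $\Delta(\tau)\to L(\tau)$ have larger lowest weights than $L(\tau)$. By descending induction on the lowest weight, $\theta$ is bijective for all simple modules, and hence for all modules.

Since $M$ and $M^\vee$ have the same composition factors, corresponding weight spaces in the source and target of $\theta_M$ have equal dimensions. So it remains to prove that $\theta_M$ is injective for $M=\Delta(\tau)$.

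\emph{Step 3: Injectivity.} Suppose that $\ker\theta_M\neq0$. This kernel is stable under $\HH'$, and the $x_\eta$ with $\eta\in I^\perp$ act locally nilpotently on it. So it contains some $\ell'\neq0$ which is annihilated by the maximal ideal of $w$ and is an eigenvector of $C'=\sum_{s\in W'}c_ss$. Then $u=u_{\ell'}$ is a non-zero entire function as in Proposition \ref{P:type}, and $C'u=\gamma u$ for some $\gamma\in\mathbb R$.

Put $u^r=r^{\h}u$, that is, $u^r(z)=r^{-C_\tau}u(rz)$. Then $r\,\partial_ru^r=(r\,x_w-C)u^r$. For \emph{any} $z\in V$, the functions
\[
y_g(r)=r^\gamma e^{-r\ip{z}{w}}\,(gu^r)(z)\qquad(g\in W)
\]
therefore satisfy
\begin{equation}\label{ray}
y_g'=\ip{z}{gw-w}\,y_g-\frac1r\sum_{s\notin W'}c_s\,y_{gs}.
\end{equation}
Let $\Omega$ be the set of $z\in V$ with $\re\ip{z}{w}>\re\ip{z}{gw}$ for all $g\notin W'$. It is an open convex cone containing $U$. For $z\in\Omega$, Proposition \ref{P:Lev} applies to \eqref{ray}, with leading block $(y_g)_{g\in W'}$. Hence
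\[
f=\lim_{r\to\infty}r^\gamma e^{-rx_w}u^r
\]
exists locally uniformly and is holomorphic on $\Omega$. The limit vector at $z$ is $((gf)(z))_{g\in W'}$.

We claim that $f=0$. Let $z\in U$ and let $\ell$ be a flat section. The functional $\ell(z)$ depends only on a finite jet at $z$, and $\ell(z)x_w=\ip{z}{w}\ell(z)$. By \eqref{dil},
\[
\ell(z)(f)=\lim_{r\to\infty}r^\gamma e^{-r\ip{z}{w}}\,E\bigl((\ell r^{\h'})(rz),\ell'\bigr).
\]
Since $\ell r^{\h'}$ grows at most polynomially, this limit is zero by Proposition \ref{P:ray}(3). Now $D_z(\Delta(\tau))$ contains the components of all derivatives at $z$ in the directions of $I^\perp$. All these derivatives of $f$ thus vanish on the open subset $U$ of $I$, and the claim follows.

By the second assertion of Proposition \ref{P:Lev}, all $y_g$ decay exponentially, uniformly for $z$ near $w/|w|$. Hence $|u(rz)|\le Ke^{\sigma r}$, with some $\sigma<|w|$, for the unit vectors $z$ in a neighborhood of the orbit of $w/|w|$. On the rest of the unit sphere, $\max_g\re\ip{z}{gw}$ is bounded by a constant smaller than $|w|$. There Gronwall's inequality for \eqref{ray} gives a bound of the same form. This contradicts Proposition \ref{P:type}.
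\end{proof}

\begin{proof}[Proof of Theorem \ref{T:res}]
For $z=0$ take $b_0=b$. Let $z\ne0$. If $b$ is non-degenerate, Theorem \ref{T:asym} gives a perfect pairing $S$ between corresponding weight spaces of $D_z(M_1)$ and $D_z(M_2)$. We let $b_z$ be the dual pairing, defined by
\[
b_z(\theta\ell',v')=\overline{\ell'(v')}.
\]
It is invariant. By \eqref{sym}, its formation commutes with conjugate transposition. By \eqref{nat}, adjoint morphisms restrict to adjoint morphisms.

A general $b$ is the pull-back of the canonical pairing of $M_1$ and $M_1^\vee$ along a unique morphism $\varphi:M_2\to M_1^\vee$. We define $b_z$ by pulling back the restricted canonical pairing along $\Res_z\varphi$. The two compatibilities just noted give (1). Property (2) holds because $S$ is constant on flat sections and $E(\ell g,\ell'g)=E(\ell,\ell')$. The right radical of $b_z$ is $\ker\Res_z\varphi=\Res_z\ker\varphi$, and the left radical is treated by transposition. This is (3). If $b$ is positive definite, then $E(\ell,\ell)\ge0$ for all $\ell$. Taking $z=w$ in Theorem \ref{T:asym} shows that $S$ is positive semidefinite. As $S$ is non-degenerate, (4) follows.
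\end{proof}

Corollary \ref{C:unitary} follows from (2) and (4), since a submodule of a unitary module in $\OO$ has an orthogonal complement.

To prove Theorem \ref{T:sign} we test the form on kernels placed at lattice points, a familiar device in sampling theory. We need one result from that theory. By the interpolation theorem of Seip and Wallst\'en \cite{SW}, for $\omega>\sqrt\pi$ the matrix
\begin{equation}\label{Gram}
\Bigl(\exp\bigl(\ip{a}{a'}-|a|^2/2-|a'|^2/2\bigr)\Bigr)_{a,a'},
\end{equation}
indexed by the lattice $\omega\mathbb Z[i]\subset\C$, is a bounded operator on square summable sequences and is bounded below by a positive constant. By taking tensor powers, the same holds for $(\omega\mathbb Z[i])^d\subset\C^d$. The lower bound passes to all principal submatrices.

\begin{proof}[Proof of Theorem \ref{T:sign}]
We may assume that $d\ge1$. The support of $M$ is a union of strata, because $D^1(M)$ has constant rank on each stratum. Near a point $z$ of a $d$-dimensional stratum $I^\circ$, the support is therefore contained in $I$. So $\Res_zM$ is finite-dimensional, and its dimension $p_I+q_I$ is the multiplicity of $M$ along $I$. Linear subspaces have degree one, and the theory of the Hilbert polynomial gives
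\begin{equation}\label{Hilb}
p(n)+q(n)=\frac{n^d}{d!}\sum_I(p_I+q_I)+O(n^{d-1}).
\end{equation}
It thus suffices to prove the lower bound for $p(n)$. The lower bound for $q(n)$ then follows on replacing $\beta$ by $-\beta$, and \eqref{Hilb} gives both upper bounds.

\emph{Step 1: Test functionals.} Fix $\omega>\sqrt\pi$. Choose finitely many pairwise disjoint closed balls $U_\nu$, each contained in a $d$-dimensional stratum $I_\nu^\circ$ and in $\{|z|<1\}$. On the cone over $U_\nu$ choose flat sections $\ell_{\nu,i}$, $1\le i\le p_{I_\nu}$, with $S(\ell_{\nu,i},\ell_{\nu,i'})=\delta_{ii'}$. Identify each $I_\nu$ isometrically with $\C^d$, and put $R=\sqrt n$. We consider the $O(R^{2d})$ functionals
\[
\phi=e^{-R^2|z|^2/2}\,\ell_{\nu,i}(Rz),\qquad z\in U_\nu,\quad Rz\in(\omega\mathbb Z[i])^d .
\]
Let $\phi,\phi'$ have the labels $(\nu,i,z)$ and $(\nu',i',w)$. If $(\nu,i)=(\nu',i')$, let $G(\phi,\phi')$ be the entry of \eqref{Gram} at $(Rz,Rw)$; otherwise put $G(\phi,\phi')=0$. The matrix $G$ has a positive lower bound independent of $R$.

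\emph{Step 2: Comparison with $G$.} We claim that, with some $\kappa>0$ and $\varepsilon_R\to0$,
\begin{equation}\label{compare}
|E(\phi,\phi')-G(\phi,\phi')|\le\varepsilon_R\sum_{g\in W}e^{-R^2|z-gw|^2/2}+Ke^{-\kappa R^2}.
\end{equation}
By compactness it is enough to prove this near each pair $(z_0,w_0)\in U_\nu\times U_{\nu'}$. There are three cases.

If $z_0=w_0$, then $\nu=\nu'$, and \eqref{compare} is the case $g=1$ of Theorem \ref{T:asym}.

If $z_0=gw_0\ne w_0$, then $g$ does not fix $z_0$. We write $\ell_{\nu',i'}(Rw)=\ell''(Rgw)\,g$, where $\ell''$ is flat on a conical neighborhood of $z_0$ in its stratum. The second case of Theorem \ref{T:asym} bounds $E(\phi,\phi')$ as required, while $G(\phi,\phi')$ is exponentially small.

If $z_0\notin Ww_0$, then $\max_g\re\ip{z_0}{gw_0}<(|z_0|^2+|w_0|^2)/2$. We apply \eqref{scale}, which costs a power of $R$, and then Proposition \ref{P:ray}(1) with $r=R^2$. This shows that $E(\phi,\phi')$ is exponentially small, as is $G(\phi,\phi')$. The claim is proved.

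\emph{Step 3: Truncation.} By \eqref{dil}, a flat section satisfies $\ell(Rz)=R^\lambda(\ell R^{\mathsf n-\h'})(z)$ on $M_\lambda$. Put $\sigma=|z||w|+\varepsilon$. For small $\varepsilon$ it is bounded by a constant less than $1$. From \eqref{coeff} and the inequality $n^\lambda\le e^n\,\Gamma(\lambda+1)$ we obtain
\[
\sum_{\lambda>n}|E_\lambda(\phi,\phi')|\le KR^Ke^{-n|z||w|}\sum_{\lambda>n}\frac{(n\sigma)^\lambda}{\Gamma(\lambda+1)}
\le KR^K\bigl(\sigma e^{1-\sigma+\varepsilon}\bigr)^n .
\]
Since $\sigma e^{1-\sigma}<1$ for $\sigma<1$, this is uniformly exponentially small once $\varepsilon$ is small enough. Hence \eqref{compare} remains true for $E_{\le n}=\sum_{\lambda\le n}E_\lambda$ in place of $E$.

\emph{Step 4: Counting.} Sums of a translated Gaussian over a fixed lattice are uniformly bounded. So the row and column sums of the right side of \eqref{compare} tend to zero uniformly. By Schur's test, the matrix $(E_{\le n}(\phi,\phi'))$ differs from $G$ by $o(1)$ in operator norm. It is therefore positive definite for large $n$.

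Now $E_{\le n}$ is the form dual to the restriction of $\beta$ to $M_{\le n}$, and it has the same signature. Hence $p(n)$ is at least the number of test functionals. Counting lattice points gives
\[
\liminf_{n\to\infty}\frac{p(n)}{n^d}\ge\omega^{-2d}\sum_\nu p_{I_\nu}\operatorname{vol}(U_\nu).
\]
By Vitali's covering theorem, the $U_\nu$ can be chosen to fill the unit ball of each $I$ up to arbitrarily small volume. That ball has volume $\pi^d/d!$. Letting $\omega\downarrow\sqrt\pi$, we obtain $\liminf p(n)/n^d\ge\sum_Ip_I/d!$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Jantzen}]
Let $b^m$ be the coefficient of $t^{m-1}$ in $\beta_t$. It is an invariant Hermitian form on $\Delta_t/t^m$. Its radical consists of the $v$ with $\beta_t(v,\cdot)\equiv0\bmod t^m$, so the image of this radical in $\Delta(\tau)$ is $J^m$.

Theorem \ref{T:res} was proved for parameters in $\C[t]/(t^m)$, and it gives a Hermitian form $b^m_z$ on $\Res_z(\Delta_t/t^m)$. By exactness of $\Res_z$, this module is free over $\C[t]/(t^m)$ and reduces to $\Res_z(\Delta_t/t^{m-1})$. The form $b^m(t\,\cdot,\cdot)$ is the pull-back of $b^{m-1}$. By Theorem \ref{T:res}(1), the same relation holds after restriction. Hence the formulas
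\[
\beta_{t,z}(v,v')\equiv\sum_{i=0}^{m-1}b^m_z(t^{m-1-i}v,v')\,t^i\pmod{t^m}
\]
are compatible as $m$ varies. They define an invariant $\C[[t]]$-valued Hermitian form on $\Res_z\Delta_t$, which is preserved by parallel transport and by $W$. The $m$-th term of its Jantzen filtration is the image in $\Res_z\Delta(\tau)$ of the radical of $b^m_z$. By Theorem \ref{T:res}(3) and exactness, this image is $\Res_zJ^m$.
\end{proof}

\end{document}
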